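\documentclass[12pt]{amsart}
\usepackage[letterpaper,hmargin=1.1in,vmargin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\hX}{\widehat X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\title[A short proof of ellipticity for double covers]{A short proof of algebraic ellipticity for double covers of $(\mathbf P^1)^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\expandafter\providecommand\csname subjclassname@2020\endcsname{2020 Mathematics Subject Classification}
\subjclass[2020]{Primary 14J45; Secondary 14M20, 32Q56}
\keywords{Algebraic Gromov ellipticity; Fano threefold; double cover; algebraic spray; stereographic projection}
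\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Dvorsky, Kaliman and Zaidenberg that the smooth Fano threefolds of Mori--Mukai family 3-1 are algebraically Gromov elliptic. The sprays are obtained by substitution from one polynomial formula, a form of stereographic projection. The same proof applies to the smooth locus of the double cover of any product of projective spaces branched along a reduced divisor of multidegree $(2,\dots,2)$.
\end{abstract}
\maketitle

\section{Introduction}
The ground field is $\CC$. An algebraic spray on a smooth variety $M$ consists of a vector bundle $E\to M$ and a morphism $E\to M$ sending each zero vector $0_x$ to $x$. The spray dominates at $x$ if its restriction $E_x\to M$ is a submersion at $0_x$. If some spray dominates at all points, $M$ is called algebraically (Gromov) elliptic \cite{Gro}. Smooth projective rational varieties have this property \cite{Ban}. So do smooth cubic hypersurfaces \cite{KZCub} and smooth quartic double spaces \cite{DKZa} of dimension at least two. Dvorsky, Kaliman and Zaidenberg \cite[Theorem~1.1]{DKZb} proved it for the double covers of $(\PP^1)^3$ with smooth branch divisor of tridegree $(2,2,2)$. These are the Fano threefolds of family 3-1 in \cite{MM}, and none of them is rational \cite[Theorem~6.1]{Prokhorov}. We give a short proof of their theorem, in a more general form that requires no extra argument.

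Let $Y=\PP(V_1)\times\dots\times\PP(V_n)$, where $\PP(V_i)$ is the space of lines in a vector space $V_i$ of dimension at least two. Let $X\to Y$ be the double cover with reduced branch divisor $R\in|\OO_Y(2,\dots,2)|$.

\begin{theorem}\label{thm:main}
The smooth locus $X^{\sm}$ is algebraically Gromov elliptic. In particular, for every smooth divisor $R$ of tridegree $(2,2,2)$ on $(\PP^1)^3$, the threefold $X=X^{\sm}$ is algebraically Gromov elliptic.
\end{theorem}

As in the papers just cited, we construct local sprays. By this we mean morphisms
\[
 \sigma:U\times W\longrightarrow M,\qquad \sigma(u,0)=u,
\]
with $U\subset M$ Zariski open and $W$ a vector space. The localization theorem of Gromov and Kaliman--Zaidenberg states that a smooth variety is algebraically elliptic if each of its points has a local spray dominating at that point; see \cite[3.5.B]{Gro} and \cite[Theorem~1.1]{KZ}. We use no other outside result. Section~\ref{sec:global} replaces even this one by a direct argument.

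The proof in \cite{DKZb} works with the three del Pezzo fibrations of the threefold. It determines the singularities of their fibers, selects nodal anticanonical curves, and blows up a section supplied by theorems of Graber--Harris--Starr, Hassett--Tschinkel and Xu. We use none of this. We work only with the quadrics obtained by fixing the point in all factors of $Y$ but one; for $(\PP^1)^3$ they are conics. At an unramified point their tangent spaces span that of $X$. From a ramification point we pass along one quadric to an unramified point, move in the other factors, and come back in the factor with which we began.

This plan is due to Zaidenberg \cite[Theorem~1]{ZaiV}, whose paper is the closest earlier work. He treats two factors and a smooth branch divisor, and his method can be adapted to more factors. His sprays along quadrics are defined only locally, on bundles obtained by splitting off a hyperbolic plane \cite[Lemma~3.1]{ZaiV}. To compose them, he extends one of them by Gromov's extension lemma, pulls back its bundle, and extends the returning parameter to a section of the pullback \cite[Lemma~2.1 and Corollary~2.4]{ZaiV}.

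Our contribution is to replace these steps by the single formula \eqref{eq:s}. It is polynomial, it is valid at every point of every quadric however degenerate, its parameter lies in a fixed vector space, and at unramified points it has an explicit right inverse. Composition thus becomes substitution, and the return becomes a translation of the parameter. The formula is the classical stereographic projection, with the parameter rescaled in the manner of Gromov \cite[3.5.B]{Gro} so that ramification points stay fixed. To leave the ramification divisor we take the second intersection of a quadric with a line, a classical construction also used for sprays in \cite[\S1.2]{ZaiC}.

\smallskip
\noindent\emph{AI disclosure.} This note was written by the AI model Claude.

\section{A polynomial spray on a quadric}\label{sec:quadric}

Let $q$ be a quadratic form of any rank on a vector space $V$, and let $\langle\ ,\ \rangle$ be the symmetric bilinear form with $\langle z,z\rangle=q(z)$. Consider the hypersurface
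\[
 Q=\{(z,w)\in V\oplus\CC: q(z)=w^2\}.
\]
A point $(z,w)\in Q$ is smooth exactly when $w\ne0$ or $\langle z,\cdot\rangle\ne0$. For $p=(z,w)\in Q$ and $\xi\in V$, put
\begin{equation}\label{eq:s}
 s(p,\xi)=\bigl((1-q(e))z+2we,\ (1+q(e))w\bigr),
 \qquad e=w^2\xi-\langle z,\xi\rangle z.
\end{equation}

\begin{lemma}\label{lem:quadric}
The point $s(p,\xi)$ lies on $Q$, and it equals $p$ if $\xi=0$ or $w=0$. If $w\ne0$, then the following hold.
\begin{enumerate}
\item[(a)] For every $\xi$, the point $s(p,\xi)$ is a smooth point of $Q$.
\item[(b)] The map $V\to\PP(V)$ given by the first component of $s(p,\cdot)$ is a submersion at $0$.
\item[(c)] If $p'=(z',w')\in Q$ and $\kappa=\langle z,z'\rangle+ww'\ne0$, then
\[
 s\Bigl(p,\frac{z'}{w\kappa}\Bigr)=\frac{2w^2}{\kappa}\,p'.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $c=q(e)$. From $q(z)=w^2$ we get
\begin{equation}\label{eq:c}
 \langle z,e\rangle=0,\qquad c=w^2\bigl(w^2q(\xi)-\langle z,\xi\rangle^2\bigr).
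\end{equation}
Hence $q\bigl((1-c)z+2we\bigr)=(1-c)^2w^2+4cw^2=(1+c)^2w^2$, so $s(p,\xi)\in Q$. If $\xi=0$ or $w=0$, then $c=0$ and $we=0$, so $s(p,\xi)=p$. Now let $w\ne0$.

(a) Writing $s(p,\xi)=(z^*,w^*)$, we have $\langle z^*,z\rangle+w^*w=2w^2\ne0$. Thus $w^*\ne0$ or $\langle z^*,\cdot\rangle\ne0$. In particular $z^*\neq0$.

(b) The part of $z^*$ that is linear in $\xi$ is $2we$, which equals $2w^3\xi$ modulo $\CC z$.

(c) Put $m=\langle z,z'\rangle$, so that $\kappa=ww'+m$. For $\xi=z'/(w\kappa)$, formula \eqref{eq:c} gives $c=\bigl((ww')^2-m^2\bigr)/\kappa^2=(ww'-m)/\kappa$. Therefore
\[
 1-c=\frac{2m}{\kappa},\qquad 1+c=\frac{2ww'}{\kappa},\qquad
 2we=\frac{2(w^2z'-mz)}{\kappa}.
\]
Substituting these in \eqref{eq:s} gives the claim.
\end{proof}

\section{The double covers}\label{sec:covers}

Let $F(z_1,\dots,z_n)$ be an equation of $R$; it is a quadratic form in each $z_i\in V_i$. Put $W=V_1\oplus\dots\oplus V_n$ and
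\[
 H=\{(z_1,\dots,z_n,w)\in W\oplus\CC: F(z_1,\dots,z_n)=w^2\},\qquad \hX=H^{\sm}.
\]
The torus $T=(\CC^*)^n$ acts on $H$ by $z_i\mapsto t_iz_i$ and $w\mapsto t_1\cdots t_nw$. For nonzero linear forms $\ell_i$ on $V_i$, the affine chart of $X$ over $\{\ell_1\cdots\ell_n\ne0\}\subset Y$ is the slice $H\cap\{\ell_1=\dots=\ell_n=1\}$. The action identifies $H\cap\{\ell_1\cdots\ell_n\ne0\}$ with the product of $T$ and this chart. A point of $H$ with some $z_i=0$ is singular, since $F$ and $dF$ vanish there. Thus we have a Zariski locally trivial principal $T$-bundle
\[
 \hX\longrightarrow X^{\sm},\qquad p\longmapsto[p].
\]

Apply \eqref{eq:s} to the pair $(z_i,w)$ and the form $q=F(z_1,\dots,z_{i-1},\,\cdot\,,z_{i+1},\dots,z_n)$, leaving the other $z_j$ unchanged. This gives a polynomial map
\[
 s_i:\hX\times V_i\longrightarrow\hX,\qquad s_i(p,0)=p.
\]
Its values lie in $\hX$ by Lemma~\ref{lem:quadric}. Indeed, if $w=0$ the point does not move. If $w\ne0$, then by (a) the differential of $F-w^2$ with respect to $(z_i,w)$ is nonzero at the image. By substitution we obtain the polynomial map
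\[
 S:\hX\times W\longrightarrow\hX,\qquad
 S(p;\xi_1,\dots,\xi_n)=s_n\bigl(\cdots s_2(s_1(p,\xi_1),\xi_2)\cdots,\xi_n\bigr).
\]

\begin{proposition}\label{prop:local}
Every $a\in X^{\sm}$ has a Zariski open neighborhood $U\subset X^{\sm}$ with a morphism $\sigma:U\times W\to\hX$ such that $[\sigma]$ is a local spray dominating at $a$.
\end{proposition}
\begin{proof}
Take $U$ inside an affine chart, so that its points are written $u=(z_1,\dots,z_n,w)\in\hX$. At $a$ we have $w\ne0$ or $dF\ne0$. Renumber the factors so that, at $a$, either $w\ne0$ or the differential of $F$ with respect to $z_n$ is nonzero. Let $q=F(z_1,\dots,z_{n-1},\cdot)$, with bilinear form $\langle\ ,\ \rangle$; both depend regularly on $u$. The differential just mentioned is $2\langle z_n,\cdot\rangle$.

We first find, after shrinking $U$, a morphism $b:U\to\hX$ of the form
\begin{equation}\label{eq:b}
 b(u)=(z_1,\dots,z_{n-1},\tilde z,\tilde w),\qquad
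 \tilde w\ne0,\qquad \kappa:=\langle\tilde z,z_n\rangle+\tilde ww\ne0.
\end{equation}
It suffices to have $q(\tilde z)=\tilde w^2$ near $a$ and the two inequalities at $a$. If $w(a)\ne0$, take $b(u)=u$; then $\kappa=2w^2$. If $w(a)=0$, fix $v\in V_n$ with $\langle z_n,v\rangle\ne0$ at $a$, and take
\[
 (\tilde z,\tilde w)=(v+\lambda z_n,\ 1+\lambda w),\qquad
 \lambda=\frac{1-q(v)}{2(\langle z_n,v\rangle-w)}.
\]
Then $\lambda$ is regular near $a$, and $q(\tilde z)-\tilde w^2=q(v)-1+2\lambda(\langle z_n,v\rangle-w)=0$. At $a$ we have $\tilde w=1$ and $\kappa=\langle z_n,v\rangle\ne0$. This gives \eqref{eq:b}.

Now define a morphism $U\times W\to\hX$ by
\begin{equation}\label{eq:sigma}
 \sigma(u,\xi)=S\bigl(b(u);\ \xi_1,\dots,\xi_{n-1},\ \xi_n+\eta(u)\bigr),
 \qquad \eta(u)=\frac{z_n}{\tilde w\kappa}.
\end{equation}
By Lemma~\ref{lem:quadric}(c), the point $\sigma(u,0)=s_n(b(u),\eta(u))$ is obtained from $u$ by multiplying $(z_n,w)$ by $2\tilde w^2/\kappa\neq0$. Hence $[\sigma(u,0)]=u$.

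It remains to show that the image $L\subset T_aX$ of the differential of $[\sigma(a,\cdot)]$ at $0$ is all of $T_aX$. Consider the projection
\[
 f:X\longrightarrow B=\PP(V_1)\times\dots\times\PP(V_{n-1}).
\]
Let only $\xi_i$ vary, where $i<n$. Since $s_n$ does not change $z_1,\dots,z_{n-1}$, we have $f([\sigma(a,\xi)])=f([s_i(b(a),\xi_i)])$. Only the $i$th component of this point moves, and it does so submersively by Lemma~\ref{lem:quadric}(b), because $\tilde w\ne0$. Thus $df_a(L)=T_{f(a)}B$.

Next let only $\xi_n$ vary. The fiber of $f$ through $a$ is the projective quadric $\{q(z')=w'^2\}\subset\PP(V_n\oplus\CC)$. By our numbering it is smooth at $a$, and its tangent space there is $\ker df_a$. By Lemma~\ref{lem:quadric}(c), the map $[s_n(b(a),\cdot)]$ from $V_n$ to this quadric has the right inverse
\[
 [z':w']\longmapsto\frac{z'}{\tilde w\,(\langle\tilde z,z'\rangle+\tilde ww')},
\]
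where $q,\tilde z,\tilde w$ are taken at $a$. This right inverse is regular near $a$ and sends $a$ to $\eta(a)$. The chain rule gives $\ker df_a\subset L$. Together with $df_a(L)=T_{f(a)}B$, this yields $L=T_aX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:local} and the localization theorem show that $X^{\sm}$ is algebraically elliptic. If $R$ is smooth, then $X=X^{\sm}$ by the Jacobian criterion for $w^2=F$.
\end{proof}

\section{A global spray by clearing denominators}\label{sec:global}

The proof of Theorem~\ref{thm:main} is complete. We add that for these varieties the localization theorem can be avoided. The argument is Gromov's rescaling and composition of sprays \cite[1.3.B and 3.5.B]{Gro}, which becomes elementary on $\hX$ because only trivial bundles occur there.

\begin{proposition}\label{prop:global}
The variety $X^{\sm}$ has an everywhere dominating spray induced by a $T$-equivariant polynomial map $\hX\times W^k\to\hX$, for some $k$ and some linear action of $T$ on $W^k$.
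\end{proposition}
\begin{proof}
Take $a$, $U$ and $\sigma$ as in Proposition~\ref{prop:local}. Shrink $U$ to a principal open subset of its chart on which $[\sigma]$ dominates everywhere. Homogenize the function defining $U$ and multiply it by $\ell_1\cdots\ell_n$. This gives a polynomial $h$, with $h(tp)=\chi(t)h(p)$ for a character $\chi$ of $T$, such that the preimage of $U$ in $\hX$ is $H_h=H\cap\{h\ne0\}$.

Since $\sigma(\cdot,0)$ is a section of the principal bundle $H_h\to U$, the rule
\[
 \sigma'\bigl(t\,\sigma(u,0),\xi\bigr)=t\,\sigma(u,\xi)\qquad(t\in T)
\]
defines a morphism $\sigma':H_h\times W\to\hX$ with $\sigma'(p,0)=p$. The coordinates of $\sigma'(p,\xi)-p$ are polynomials in $\xi$ without constant term and with coefficients in $\OO(H)[1/h]$. Hence, for large $N$,
\[
 r(p,\xi)=\sigma'\bigl(p,h(p)^N\xi\bigr)
\]
extends to a polynomial map on $H\times W$ that equals $p$ whenever $h(p)=0$. Thus $r$ maps $\hX\times W$ to $\hX$, and $r(p,0)=p$. It is equivariant when $T$ acts on $W$ through $\chi^{-N}$.

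Cover $X^{\sm}$ by finitely many such sets $U_1,\dots,U_k$, with maps $r_1,\dots,r_k$. The map
\[
 \hX\times W^k\longrightarrow\hX,\qquad
 (p,\xi^1,\dots,\xi^k)\longmapsto r_k\bigl(\cdots r_1(p,\xi^1)\cdots,\xi^k\bigr),
\]
is equivariant. It therefore descends to a spray on the vector bundle $(\hX\times W^k)/T\to X^{\sm}$. On the $j$th summand this spray is induced by $r_j$, so it dominates at every point of $U_j$.
\end{proof}

Lemma~\ref{lem:quadric} and Propositions~\ref{prop:local} and~\ref{prop:global} depend on the characteristic only through division by $2$. They therefore prove Theorem~\ref{thm:main} over every algebraically closed field of characteristic different from two.

\end{document}
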